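# The central limit theorem for Fréchet means holds for almost every distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Central limit theorems for Fréchet means assume that the mean is unique and that squared distances are suitably smooth near it. We show that these assumptions can be dropped for almost every distribution with a finite second moment. The mean is then unique, the sample mean is asymptotically Gaussian at rate $\sqrt n$, and the bootstrap is consistent. This holds on every complete Riemannian manifold, every finite-dimensional Alexandrov space, every finite Euclidean polyhedral complex, and every separable Hadamard space, including infinite-dimensional ones. On manifolds we also give a necessary and sufficient condition for asymptotic normality. Finally, we prove that every continuous density on a closed manifold has a $C^2$ Fréchet function, as Bhattacharya and Lin anticipated for spheres.

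## 1. Introduction

Let $(S,d)$ be a complete separable metric space with a base point $o$. All data distributions and their perturbations are Borel measures with finite mass and finite second moment. We write $Pf=\int f\,dP$. A *mean* of $P$ is a minimizer of
$$F_P(x)=\tfrac12\int d^2(x,y)\,P(dy).$$
Manifolds are smooth and connected, $B(p,\rho)$ is the closed ball, and $C$ denotes constants that may change from line to line.

Bhattacharya and Lin [BL] sought a central limit theorem (CLT) for means that needs no support restrictions and covers manifolds, shape spaces and stratified spaces. They suggested that the mean is unique in "many-perhaps most-statistical applications". They also expected a continuous density to make $F_P$ twice continuously differentiable on spheres, and expected their argument to extend to further manifolds [BL, Remark 3.2].

### 1.1 Previous results

**Manifolds.** The CLTs of [BP, BL] assume a unique mean, a nonsingular Hessian, and little or no mass near its cut locus. Hotz, Le and Wood [HLW] allow a continuous density near the cut locus of a closed manifold. They need two further hypotheses: a volume bound for unions of cut loci, and integrability of the Hessian of $d^2$. They leave open whether these always hold; both were recently verified for real Grassmannians [BBD]. Eltzner and Huckemann [EH] and Nakabayashi [N] derive limit laws, including slow ("smeary") ones, from assumed local behaviour of $F_P$.

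**Singular spaces.** CLTs are known for open books [H+] and related spaces. The most general one, due to Mattingly, Miller and Tran [MMT], treats "localized, immured, amenable" measures on smoothly stratified CAT($\kappa$) spaces. For general Hadamard (complete CAT(0)) spaces and Alexandrov spaces there are laws of large numbers and rate bounds [St, LPRS, E], but to my knowledge no CLT.

**Uniqueness.** Almost every finite configuration in a manifold has a unique mean [AM]. On the other hand, Huckemann and Lytchak [HL] show that distributions with several means are dense on every noncontractible finite-dimensional Alexandrov space. On such spaces, therefore, no Wasserstein-open set of distributions satisfies the hypotheses of the theorems above.

### 1.2 Definitions

Call $S$ **trilaterable** if it is proper and each $p\in S$ satisfies the following two conditions.

* **(T1)** There is $C$ such that, for small $\rho$ and all $\varepsilon\in(0,1]$, the ball $B(p,\rho)$ is covered by $C\varepsilon^{-C}$ balls of radius $\varepsilon\rho$.
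* **(T2)** There are $c>0$ and finitely many nonempty open sets $U_j$ such that, for each $x$ near $p$, some $j$ and some sign satisfy
$$\pm\big(d^2(x,y)-d^2(p,y)\big)\ge c\,d(x,p)\qquad\text{for all }y\in U_j.$$

Section 2 verifies these conditions for:

1. complete Riemannian manifolds, and complete finite-dimensional Alexandrov spaces with curvature bounded below, which include all of Kendall's shape spaces;
2. finite connected Euclidean polyhedral complexes, with no curvature assumption;
3. proper, locally CAT($\kappa$) length spaces with locally extendable geodesics;
4. arbitrary closed subsets of Euclidean space, which is the setting of extrinsic means.

A **probe** is a sequence of nonzero measures $R_i$ such that $\sum_i\int(1+d^2(o,y))\,R_i(dy)<\infty$ and every nonempty open set carries all the mass of some $R_i$. Examples are small point masses on a dense sequence, or small smooth bumps on a manifold. For any measure $Q_0$, put
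$$Q_t=\beta_t^{-1}\Big(Q_0+\sum_i t_iR_i\Big),\qquad t\in(0,1)^{\mathbb N},$$
where $\beta_t$ normalizes the mass to one. "Almost every $t$" refers to product Lebesgue measure. Since $Q_0$ and the probe are both arbitrary, this is a strong analogue of prevalence [HSY].

Let $Y_1,Y_2,\dots$ be i.i.d. with law $Q$. A **sample sequence** is a sequence of finite sums $P_n=\sum_iw_{ni}\delta_{Y_i}$. The weights are nonnegative, sum to one, are independent of the data, and satisfy $\mathbb E\sum_iw_{ni}^2=O(1/n)$. This covers the empirical measure, that of a second independent sample, and Efron's bootstrap. For Hilbert-valued $f\in L^2(Q)$,
$$\mathbb E\|(P_n-Q)f\|^2\le C\,Q\|f\|^2/n.\tag{1}$$
We write $\mu_n,\mu_n'$ for arbitrary measurable means of sample sequences $P_n,P_n'$. The symbols $o_P,O_P$ refer to outer probability where needed.

### 1.3 New results

**Theorem 1.** *Let $S$ be trilaterable or a separable Hadamard space. For every $Q_0$, every probe and almost every $t$, the distribution $Q=Q_t$ has a unique mean $\mu$. There are a finite-dimensional normed space or separable Hilbert space $E$, and $\psi\in L^2(Q;E)$ with $Q\psi=0$, such that all sample sequences satisfy*
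$$d(\mu_n,\mu)=\|P_n\psi\|+o_P(n^{-1/2}),\qquad d(\mu_n,\mu_n')=\|P_n\psi-P_n'\psi\|+o_P(n^{-1/2}).\tag{2}$$
*Let $G$ be the centred Gaussian vector in $E$ with the covariance of $\psi$. For the empirical measure the following also hold.*

**(a)** *If $S$ is a Hadamard space, $E$ is a Hilbert space isometrically embedded as a subcone of the tangent cone $T_\mu$, and $\sqrt n\log_\mu\mu_n\Rightarrow G$ in $T_\mu$.*

**(b)** *If $S$ is a manifold or Alexandrov space as in item 1, of dimension $m\ge1$, then $T_\mu=E$ is Euclidean $m$-space. There is a positive definite $H$ with*
$$F_Q(x)=F_Q(\mu)+\tfrac12\langle H\log_\mu x,\log_\mu x\rangle+o(d^2(x,\mu)).\tag{3}$$
*The matrix $\Sigma=\operatorname{Cov}(\log_\mu Y_1)$ is positive definite, $\psi=H^{-1}\log_\mu$, and*
$$\sqrt n\log_\mu\mu_n\Rightarrow N(0,H^{-1}\Sigma H^{-1}).\tag{4}$$

Formula (2) is a CLT without coordinates. It says that the means of independent samples, magnified by $\sqrt n$, are asymptotically isometric to independent copies of $G$.

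It also justifies inference. Let $\mu_n^*$ be a bootstrap mean. By (2) and the bootstrap CLT for linear averages [GZ], the law of $\sqrt n\,d(\mu_n,\mu)$ and, in probability, the conditional law of $\sqrt n\,d(\mu_n^*,\mu_n)$ both converge to the law of $\|G\|$. That law has no atoms unless $G=0$. So **bootstrap confidence balls have asymptotically exact coverage** whenever $G\ne0$, and always in case (b).

The exceptional set cannot be removed, because nonuniqueness, smeariness and non-Gaussian limits all occur [HL, EH, H+]. The case $G=0$ occurs for sticky means on trees. Theorem 1 does not decide whether a prescribed distribution is exceptional. On manifolds, the next theorem does.

**Theorem 2.** *Let $Q$ be any distribution on a complete Riemannian manifold with a unique mean $\mu$ and nonsingular $\Sigma$. Let $\mu_n$ be a mean of the empirical measure. Then $\sqrt n\log_\mu\mu_n$ converges in law to a Gaussian, possibly degenerate or noncentred, if and only if (3) holds with $H$ positive definite. The limit is then given by (4).*

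Sufficiency is standard M-estimation theory (cf. [EH, P]) and does not need $\Sigma$ to be nonsingular. Necessity is the new part.

**Theorem 3.** *Let $S$ be any closed Riemannian manifold.*

**(a)** *The map $f\mapsto F_{f\,\mathrm{vol}}$ is a bounded linear operator from $C(S)$ to $C^2(S)$.*

**(b)** *If $Q$ has a unique mean $\mu$ and a continuous density near the cut locus of $\mu$, then $F_Q$ is $C^2$ near $\mu$. If its Hessian $H$ at $\mu$ is nonsingular, then (4) holds.*

**(c)** *The continuous probability densities with a unique mean and a Gaussian $\sqrt n$-limit form an open dense set of continuous densities in the uniform norm.*

Part (b) removes the dimension restriction and the $C^2$ assumption from [BL, Theorem 3.3] on closed manifolds. It also removes both extra hypotheses from the CLT of [HLW].

The idea behind Theorem 1 is to differentiate in the distribution rather than in the space. The minimum of the Fréchet function is concave in the measure, however singular $S$ is. A prototype is Asplund's theorem [A] that Euclidean nearest-point maps are differentiable almost everywhere. The main work is to show that derivatives in finitely many directions control the empirical measure.

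## 2. Geometric preliminaries

Put $\ell_x(y)=\frac12(d^2(x,y)-d^2(o,y))$. For $x,x'$ in a bounded set,
$$|\ell_x(y)-\ell_{x'}(y)|\le L(y)\,d(x,x'),\qquad L(y)=C+d(o,y).\tag{5}$$

Let $S$ be a manifold or Alexandrov space as in item 1. Let $\operatorname{Log}_py\subset T_p$ be the set of initial velocities of minimizing geodesics $[0,1]\to S$ from $p$ to $y$. Let $\log_p$ be a Borel selection, and put $\langle v,w\rangle=|v||w|\cos\angle(v,w)$. We use these standard facts [BGP; BBI, Ch. 10; Pe, §1].

* **(A1)** $S$ is proper and locally doubling, and $T_p$ is a proper, nonnegatively curved, $m$-dimensional cone. On $B(p,\rho)$, the map $\log_p$ distorts distances by $o(\rho)$, and its image is $o(\rho)$-dense in the $\rho$-ball of $T_p$.
* **(A2)** First variation: for each $y$,
$$\ell_x(y)-\ell_p(y)=-\sup_{w\in\operatorname{Log}_py}\langle\log_px,w\rangle+o(d(x,p)).$$
* **(A3)** Hinge comparison: locally uniformly in $p$, for $x$ near $p$ and all $y$,
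$$\ell_x(y)-\ell_p(y)\le-\langle\log_px,\log_py\rangle+C(1+d(p,y))\,d^2(x,p).$$
* **(A4)** Each $v\in T_p$ has a polar vector $v^*$, meaning that $\langle v,w\rangle+\langle v^*,w\rangle\ge0$ for all $w$.
* **(A5)** $\log_p$ is continuous at interior points of minimizing geodesics from $p$.

On a manifold, (A3) needs no global curvature bound. For distant $y$, use $d(x,y)\le d(x,y')+d(y',y)$, where $y'$ lies on the geodesic to $y$ at a fixed small distance from $p$.

We now verify trilaterability in the four cases.

1. Local doubling gives (T1). Choose finitely many interior points $q_j$ of minimizing geodesics from $p$ whose directions are $\pi/4$-dense. By (A5) they have small neighbourhoods $U_j$ such that each direction at $p$ is, for some $j$, within $\pi/3$ of the directions to all points of $U_j$. Then (A3) gives (T2).

2. A small ball about $p$ is a ball in the Euclidean cone over the compact link [BH, Ch. I.7]. So (A3) and (A5) hold within it, and (T2) follows as in case 1. For small $\rho$, the ball $B(p,\rho)$ is a union of boundedly many 1-Lipschitz images of subsets of Euclidean $\rho$-balls. This gives (T1).

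3. We use the distance coordinates of [LN]. Fix a small $\rho$ and distinct $x,x'\in B(p,\rho)$. Extend $[x,x']$ beyond $x'$ by length $2\rho$, to a point $q$. For $y\in B(q,\rho/2)$, comparison gives $\angle_{x'}(q,y)\le\pi/3$, so $\angle_{x'}(x,y)\ge2\pi/3$. Convexity of distance and first variation give
$$d(x,y)\ge d(x',y)+\tfrac12d(x,x').$$
Take a finite $\rho/4$-net of $B(p,3\rho)$. The open $\rho/4$-balls about its points give (T2). The distances to its points embed $B(p,\rho)$ bi-Lipschitzly in Euclidean space, which gives (T1).

4. Here $d^2(x,y)-d^2(p,y)=|x-p|^2-2\langle x-p,y-p\rangle$. For (T2), take small neighbourhoods of points $y_j\in S$ such that the vectors $y_j-p$ span the linear hull of $S-p$. Condition (T1) is clear.

## 3. Theorem 1 for trilaterable spaces

### 3.1 Differentiating the mean

Put $F_t=F_{Q_0}+\sum_it_iF_{R_i}$ and $V(t)=\min F_t$. Let $\mathcal M(t)$ be the set of minimizers. The function $F_t(x)$ is jointly continuous, $F_t\ge t_1F_{R_1}$, and $S$ is proper. Hence $\mathcal M(t)$ is nonempty, compact and upper semicontinuous in $t$. Put $\nu=Q_0+\sum_iR_i$.

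Given $N$, write $\Phi=(F_{R_1},\dots,F_{R_N})$. For $h\in\mathbb R^N$, let $t+h$ denote the shift of the first $N$ coordinates, so that $F_{t+h}=F_t+h\cdot\Phi$. We need only two properties of the probe.

* **(P1)** The functions $F_{R_i}$ separate points. To separate $x$ from $x'$, take $R_i$ concentrated near $x$.
* **(P2)** Every point lies in one of the closed sets
$$S_{N,k}=\{p:\ d(x,p)\le k|\Phi(x)-\Phi(p)|\text{ whenever }d(x,p)<2/k\}.$$
To see this, integrate (T2) against an $R_i$ carried by $U_j$.

**Lemma 1.** *For almost every $t$, $\mathcal M(t)$ is a singleton $\{\mu\}$, and there are integers $N,k$, a symmetric positive semidefinite matrix $A$, a seminorm $\|\cdot\|$ on $\mathbb R^N$, and $g\in L^2(\nu;\mathbb R^N)$ with the following properties. We have $\mu\in S_{N,k}$. Put $z(x)=\Phi(x)-\Phi(\mu)$. As $h,h'\to0$, uniformly over choices $x_h\in\mathcal M(t+h)$:*

1. $V(t+h)=V(t)+h\cdot\Phi(\mu)-\frac12h\cdot Ah+o(|h|^2)$, *and* $z(x_h)=-Ah+o(|h|)$;
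2. $d(x,x_h)\le k|z(x)+Ah|+o(|h|)$, *uniformly in* $x\in B(\mu,1/k)$;
3. $d(x_h,x_{h'})=\|h-h'\|+o(|h|+|h'|)$;
4. $\|\ell_{x_h}-\ell_\mu-h\cdot g\|_{L^2(\nu)}=o(|h|)$.

*Proof.* The function $V$ is concave, so all its partial derivatives exist at almost every $t$. For $x\in\mathcal M(t)$, the number $F_{R_i}(x)$ is a supergradient of $V$ in $t_i$. At such $t$, every $F_{R_i}$ is therefore constant on $\mathcal M(t)$. By (P1), $\mathcal M(t)$ is a singleton $\{\mu_t\}$.

By (P2), it suffices to fix $N,k$ and treat almost every point of the Borel set $\Omega$ where the mean is unique and lies in $S_{N,k}$. Properties 1–4 are Borel conditions on $(t,\mu,A,\|\cdot\|,g)$, because $S$ is proper. The set of good $t$ is thus analytic, hence measurable. By Fubini's theorem we may fix $(t_i)_{i>N}$ and regard $t$ as a point of $(0,1)^N$.

Alexandrov's theorem [V, Theorem 14.25] says that at almost every $t$ the concave function $V$ has a second-order expansion with some Hessian $-A$, and that
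$$\sup_{\zeta\in\partial V(t+h)}|\zeta-\nabla V(t)+Ah|=o(|h|).$$
Since $\Phi(x_h)\in\partial V(t+h)$, this is property 1.

Consider the points of $\Omega$ where this holds. Each satisfies, for some integer $j$, the bound $|\zeta-\nabla V(t)|\le j|h|$ for all $|h|<1/j$ and $\zeta\in\partial V(t+h)$. Split these points according to $j$, then into sets of diameter less than $1/j$, and then so that $\mu_t$ ranges over a set of diameter at most $1/k$. This gives countably many measurable pieces $\Omega'$. On each piece,
$$d(\mu_s,\mu_t)\le k|\nabla V(s)-\nabla V(t)|\le kj|s-t|.$$

Embed $S$ isometrically in $\ell^\infty$. Extend the Lipschitz maps $s\mapsto\mu_s\in\ell^\infty$ and $s\mapsto\ell_{\mu_s}\in L^2(\nu)$ from $\Omega'$ to $\mathbb R^N$, by the theorems of McShane and Kirszbraun. Kirchheim's theorem [K] says that a Lipschitz map from $\mathbb R^N$ to a metric space satisfies the expansion in property 3, for some seminorm, at almost every point. Rademacher's theorem for Hilbert-valued maps gives the expansion in property 4 for the second extension, also almost everywhere.

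Let $t$ be a density point of $\Omega'$ at which both expansions hold. For each small $h$, choose $\tilde h=h+o(|h|)$ with $t+\tilde h\in\Omega'$. Since $\mu_{t+\tilde h}\in S_{N,k}$, property 1 gives
$$d(x,\mu_{t+\tilde h})\le k|z(x)+Ah|+o(|h|),\qquad x\in B(\mu,1/k).$$
By upper semicontinuity we may take $x=x_h$. This yields $d(x_h,\mu_{t+\tilde h})=o(|h|)$. Property 2 follows, and by (5) properties 3 and 4 pass from $\mu_{t+\tilde h}$ to $x_h$. ∎

Fix such a $t$, and write $Q=Q_t$, $\beta=\beta_t$ and $E=\operatorname{range}A$. Properties 1–3 and the local Lipschitz continuity of $\Phi$ give $|Ah|/C\le\|h\|\le k|Ah|$. So $\|\cdot\|$ is a norm on $E$. If $h\in\ker A$, then $d(x_{sh},\mu)=o(s)$, so $h\cdot g=0$ by property 4. Thus $g$ takes values in $E$. We write $A^{-1}$ for the inverse of $A$ on $E$.

Put $\Gamma(x)=F_t(x)-F_t(\mu)$. Property 1 gives
$$\Gamma(x)=-h\cdot z(x)-\tfrac12h\cdot Ah+\big[F_{t+h}(x)-V(t+h)\big]+o(|h|^2).\tag{6}$$
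The error does not depend on $x$. The bracket is nonnegative and vanishes at $x=x_h$. Taking $h=-\theta z(x)$ with a small fixed $\theta>0$, we find $c,c'>0$ such that, near $\mu$,
$$\Gamma(x)\ge c|z(x)|^2\ge c'd^2(x,\mu).\tag{7}$$

### 3.2 The sample mean

Put $r=n^{-1/2}$ and $\mathbb G_n(x)=\beta\sqrt n\,(P_n-Q)(\ell_x-\ell_\mu)$. Then $\mu_n$ minimizes $\Gamma+r\mathbb G_n$.

**Lemma 2.** *For small $\rho$ and $0<\delta\le1$,*
$$\mathbb E\sup\big\{|\mathbb G_n(x)-\mathbb G_n(x')|:\ x,x'\in B(\mu,\rho),\ d(x,x')\le\delta\rho\big\}\le C\rho\int_0^\delta\sqrt{\log(2/\varepsilon)}\,d\varepsilon.$$

*Proof.* Condition on the weights and symmetrize with independent signs. Given the data as well, (5) shows that the symmetrized process is sub-Gaussian for the metric
$$\beta\Big(n\sum_iw_{ni}^2L(Y_i)^2\Big)^{1/2}d.$$
The random factor has bounded expectation. Apply Dudley's entropy bound [VW, Corollary 2.2.8] with (T1). ∎

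This proof uses only (T1) and the second moment of $Q$.

**Step 1: the rate.** By (1) and truncation, $P_nf\to Qf$ in probability for each $f\in L^1(Q)$. Hence the Wasserstein distance $W_2(P_n,Q)$ tends to zero in probability. We have $|\sqrt{2F_{P_n}}-\sqrt{2F_Q}|\le W_2(P_n,Q)$ everywhere, and $F_Q$ is coercive with a unique minimizer. So $\mu_n\to\mu$ in probability.

Also $\Gamma(\mu_n)\le-r\mathbb G_n(\mu_n)$. Suppose that $\mu_n$ lies in a fixed small ball about $\mu$ and that $2^jr<d(\mu_n,\mu)\le2^{j+1}r$. Then (7) forces $|\mathbb G_n(\mu_n)|\ge c'4^jr$. By Lemma 2 with $\delta=1$, this has probability at most $C2^{-j}$. Summing over large $j$ gives
$$d(\mu_n,\mu)=O_P(r),\qquad\Gamma(\mu_n)=O_P(r^2).$$

**Step 2: $\mu_n$ is close to a perturbed population mean.** Write
$$z(\mu_n)=r(-Ah_n+u_n),\qquad h_n\in E,\quad u_n\in\ker A.$$
Both $h_n$ and $u_n$ are $O_P(1)$. For fixed $\lambda>0$, apply (6) with $h=-\lambda ru_n$ to get
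$$\lambda|u_n|^2\le r^{-2}\Gamma(\mu_n)+o_P(1).$$
The first term on the right is tight and does not depend on $\lambda$. Hence $u_n=o_P(1)$, and property 2 gives
$$d(\mu_n,x_{rh_n})=o_P(r).\tag{8}$$

**Step 3: identifying $h_n$.** Put $Z_n=\beta\sqrt n(P_n-Q)g$, which is $O_P(1)$. For each fixed $h$, property 4 and (1) give
$$r^{-1}\mathbb G_n(x_{rh})=h\cdot Z_n+o_P(1).$$
By property 3, Lemma 2 and a finite net, this holds uniformly for bounded $h$. Lemma 2 and (8) then give $r^{-1}\mathbb G_n(\mu_n)=h_n\cdot Z_n+o_P(1)$.

Let $q_n(h)=\frac12h\cdot Ah+h\cdot Z_n$. Its minimizer on $E$ is $\hat h_n=-A^{-1}Z_n$. Apply (6) at $\mu_n$ with $h=rh_n$, and at $x_{r\hat h_n}$ with $h=r\hat h_n$. Minimality of $\mu_n$ gives
$$q_n(h_n)+o_P(1)\le\frac{(\Gamma+r\mathbb G_n)(\mu_n)}{r^2}\le\frac{(\Gamma+r\mathbb G_n)(x_{r\hat h_n})}{r^2}=q_n(\hat h_n)+o_P(1).$$
Since $A$ is positive definite on $E$, we get $h_n=\hat h_n+o_P(1)$.

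Set $\psi=-\beta A^{-1}(g-Qg)$. Then $rh_n=P_n\psi+o_P(r)$, and (2) follows from (8) and property 3. ∎

**Remark.** On a closed manifold, finitely many point masses already satisfy (P1) and (P2). Indeed, squared distances to suitable points form finitely many charts covering $S$, and a fine net separates pairs that lie in no common chart. In that case $t$ can be taken in a finite-dimensional cube.

## 4. Proof of Theorem 1(b)

**An upper bound at every mean.** Let $p$ be a mean of any measure $P$, and put $I(v)=\int\langle v,\log_py\rangle P(dy)$. Minimality and (A3) give $I\le0$ on geodesic directions, hence on all of $T_p$. By (A4), $I(v)+I(v^*)\ge0$. Therefore $I=0$. Integrating (A3) gives, for $x$ near $p$,
$$0\le F_P(x)-F_P(p)\le C\,d^2(x,p)\int(1+d(p,y))\,P(dy).\tag{9}$$

**The tangent cone.** Keep the notation of Section 3. Write $z(x)=-Ah(x)+u(x)$ with $h(x)\in E$ and $u(x)\in\ker A$, and let $\rho=d(x,\mu)\to0$. Apply (6) with $h=-\lambda u(x)$ and use (9). For every fixed $\lambda$ this gives $\lambda|u(x)|^2\le C\rho^2+o(\rho^2)$. Hence $u(x)=o(\rho)$, and by property 2,
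$$d(x,x_{h(x)})=o(\rho).\tag{10}$$
By property 3, $d(x,x')=\|h(x)-h(x')\|+o(\rho)$ on $B(\mu,\rho)$.

Integrate (A2) against the $R_i$, using dominated convergence. This gives $h(x)=J(\log_\mu x)+o(\rho)$ for a continuous, positively homogeneous map $J:T_\mu\to E$. By (A1), $J$ preserves distances. Its image is closed, and it is dense because $h(x_{sv})=sv+o(s)$ for $v\in E$.

Thus $T_\mu$ is isometric to the normed space $E$. A normed space of nonnegative curvature satisfies the parallelogram law. So $T_\mu$ is Euclidean $m$-space, and we identify it with $E$ through $J$.

**The expansion.** Take $h=h(x)$ in (6). By (9), applied at the mean $x_h$, and by (10), the bracket is $o(\rho^2)$. Hence $\Gamma(x)=\frac12h(x)\cdot Ah(x)+o(\rho^2)$. This is (3), with $\langle Hv,v'\rangle=v\cdot Av'/\beta$.

**The influence function.** Comparing property 4 with (A2) gives, for each $v\in E$,
$$v\cdot g(y)=-\sup_{w\in\operatorname{Log}_\mu y}\langle v,w\rangle\qquad\text{for $\nu$-almost every }y.$$
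Apply this to the vectors of a basis and to their negatives. It follows that $\operatorname{Log}_\mu y$ is almost surely a singleton and that $v\cdot g=-\langle v,\log_\mu\rangle$. Since $I=0$, we have $Q\log_\mu=0$, so $\psi=H^{-1}\log_\mu$. Finally,
$$\log_\mu\mu_n=rh_n+o_P(r)=P_n\psi+o_P(r),$$
which proves (4).

If $\Sigma v=0$, then $v\cdot g=0$ almost everywhere for $Q$, and hence for $\nu$. Integrating property 4 against $R_1,\dots,R_N$ and comparing with property 1 gives $Av=0$. So $v=0$, and $\Sigma$ is positive definite. ∎

## 5. Theorem 1 for Hadamard spaces

Entropy bounds are not available here. We replace them with a variance bound that does not depend on dimension.

Every probability measure $P$ has a unique mean $b(P)$, and the following hold [St]:
$$F_P(x)\ge F_P(b(P))+\tfrac12d^2(x,b(P)),\tag{11}$$
$$d^2(x,y')-d^2(x,y)+d^2(x',y)-d^2(x',y')\le2\,d(x,x')\,d(y,y'),\tag{12}$$
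$$d(b(P),b(P'))\le W_1(P,P').\tag{13}$$
The completed tangent cone $(T_\mu,d_T)$ is a Hadamard space, and $\log_\mu$ is 1-Lipschitz. Geodesics $c,c'$ from $\mu$ with velocities $v,v'$ satisfy $d(c(s),c'(s))/s\to d_T(v,v')$ as $s\downarrow0$ [BH, Ch. II.3].

Let $X$ be the space of signed measures with total mass zero and finite second moment. Give it the norm $\|\Delta\|_W=\sup_{\operatorname{Lip}f\le1}\Delta f$, so that $W_1(P,P')=\|P-P'\|_W$.

**Lemma 3.** *For almost every $t$, with $Q=Q_t$ and $\mu=b(Q)$, there are a Hilbert subcone $E\subset T_\mu$ and a linear contraction $D:X\to E$ such that, as $s\downarrow0$,*
$$d_T\big(\log_\mu b(Q+s\Delta),\,sD\Delta\big)=o(s),$$
$$d\big(b(Q+s\Delta),b(Q+s\Delta')\big)=s\|D\Delta-D\Delta'\|+o(s).$$
*These hold uniformly over those $\Delta,\Delta'$ in any compact subset of $X$ for which the arguments are probability measures.*

*Proof.* Let $X_0\subset X$ consist of the finite combinations $\sum h_iR_i$ of mass zero. It is dense, because finitely supported elements are dense and each $\delta_y$ is a limit of normalized $R_i$. Fix a countable dense rational subspace $X_1\subset X_0$, and a countable dense set $\mathcal A\subset S$.

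We use the following form of Ambrosio's formula [Am] for the speed of a Lipschitz curve $\gamma$:
$$|\gamma'|(s)=\sup_{a\in\mathcal A}\Big(-\frac d{ds}\,d(a,\gamma(s))\Big)\qquad\text{for almost every }s.\tag{14}$$
The right side is clearly at most the left. Conversely, its integral over $[s,s']$ is at least $\sup_a[d(a,\gamma(s))-d(a,\gamma(s'))]$, which equals $d(\gamma(s),\gamma(s'))$.

By (13), $t\mapsto b(Q_t)$ is continuous, and it is locally Lipschitz in any finitely many coordinates. For $\Delta=\sum h_iR_i\in X_0$ and small $|s|$, put
$$\gamma_\Delta(s)=b(Q+s\Delta)=b(Q_{t+s\beta_th}).$$
Apply Kirchheim's theorem, (14) and Fubini's theorem. For almost every $t$ we obtain a seminorm $\|\cdot\|\le\|\cdot\|_W$ on $X_0$ with
$$d(\gamma_\Delta(s),\gamma_{\Delta'}(s))/s\to\|\Delta-\Delta'\|\qquad(s\downarrow0),\tag{15}$$
and (14) holds at $s=0$ for every $\gamma_\Delta$ with $\Delta\in X_1$.

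Fix $\Delta\in X_1$ with $v=\|\Delta\|>0$, and fix $\varepsilon\in(0,1)$. By (14) there is a point $a$, at distance $l>0$ from $\mu$, such that $d(a,\gamma_\Delta(s))\le l-(1-\varepsilon)vs$ for small $s>0$. Let $c$ be the geodesic from $\mu$ to $a$ with speed $v$. With $\theta=vs/l$, the CAT(0) inequality gives
$$d^2(\gamma_\Delta(s),c(s))\le(1-\theta)d^2(\gamma_\Delta(s),\mu)+\theta\,d^2(\gamma_\Delta(s),a)-\theta(1-\theta)l^2\le2\varepsilon v^2s^2+o(s^2).$$
If $v=0$, the same bound holds with the constant geodesic.

So each $\gamma_\Delta$ is approximated to first order, arbitrarily well, by geodesics. Hence $s^{-1}\log_\mu\gamma_\Delta(s)$ is Cauchy as $s\downarrow0$; call its limit $D\Delta$. The same approximation and (15) give $d_T(D\Delta,D\Delta')=\|\Delta-\Delta'\|$.

Extend $D$ and the seminorm to $X$ by continuity. Let $E$ be the completion of $X/\{\|\cdot\|=0\}$. Then $D$ embeds $E$ isometrically in $T_\mu$ and commutes with positive dilations. Segments map to geodesics, so the CAT(0) inequality gives
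$$\|u+u'\|^2+\|u-u'\|^2\le2\|u\|^2+2\|u'\|^2.$$
Applying this to $u+u'$ and $u-u'$ gives the reverse inequality. Thus $E$ is a Hilbert space. The uniform statements follow from (13) and the Lipschitz property of $\log_\mu$, by approximating a compact set with a finite subset of $X_1$. ∎

Define $\psi(y)=D(\delta_y-Q)$, which is 1-Lipschitz. We have $D\Delta=\Delta\psi$ for finitely supported $\Delta\in X$, and hence for all $\Delta\in X$ by continuity. Taking $\Delta=\delta_y-Q$ shows that $Q\psi=0$.

The next lemma adapts the replace-one-observation argument of Escande [E].

**Lemma 4.** *Let $Y_i$ be independent with laws $\pi_i$, let $(Y_i')$ be an independent copy, and let $w_i$ be deterministic probability weights. Put $\hat P=\sum w_i\delta_{Y_i}$ and $\bar P=\sum w_i\pi_i$. Then*
$$\mathbb E\,d^2(b(\hat P),b(\bar P))\le\tfrac12\sum_iw_i^2\,\mathbb E\,d^2(Y_i,Y_i').$$

*Proof.* Write $\hat b=b(\hat P)$. Let $\hat b^i$ be the mean obtained when $Y_i$ is replaced by $Y_i'$. Add the inequalities (11) for $\hat P$ and $\bar P$, take expectations, and then exchange $Y_i$ with $Y_i'$:
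$$\mathbb E\,d^2(\hat b,b(\bar P))\le\mathbb E\big[F_{\bar P}(\hat b)-F_{\hat P}(\hat b)\big]=\tfrac14\sum_iw_i\,\mathbb E\big[d^2(\hat b,Y_i')-d^2(\hat b,Y_i)+d^2(\hat b^i,Y_i)-d^2(\hat b^i,Y_i')\big].$$
Now use (12), together with $d(\hat b,\hat b^i)\le w_i\,d(Y_i,Y_i')$ from (13). ∎

*Completion of the proof.* Given $\eta>0$, choose a finite partition of $S$ into sets $\Pi_j$ of positive probability such that, with $Q^j=Q(\cdot\mid\Pi_j)$,
$$\sum_jQ(\Pi_j)\iint d^2\,dQ^j\,dQ^j\le\eta^2.$$
To do so, divide a large compact set into small cells. The remaining set $\Pi$ contributes at most $4\int_\Pi d^2(o,y)\,Q(dy)$.

Put $\tilde P_n=\sum_jP_n(\Pi_j)Q^j$. Condition on the weights and on the cell containing each observation. Lemma 4 and the Lipschitz property of $\psi$ give
$$\mathbb E\,d^2(\mu_n,b(\tilde P_n))+\mathbb E\|P_n\psi-\tilde P_n\psi\|^2\le C\eta^2/n,\tag{16}$$
with $C$ independent of $\eta$.

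The sequence $\sqrt n(\tilde P_n-Q)$ is tight in a fixed finite-dimensional subspace of $X$. Lemma 3 with $s=n^{-1/2}$ therefore gives (2) for $\tilde P_n,\tilde P_n'$ and their means. It also gives $d_T(\log_\mu b(\tilde P_n),\tilde P_n\psi)=o_P(n^{-1/2})$.

Apply (16), let $n\to\infty$, and then let $\eta\to0$. We obtain (2) and
$$d_T(\log_\mu\mu_n,P_n\psi)=o_P(n^{-1/2}).$$
The CLT in Hilbert space now gives (a). ∎

## 6. Proof of Theorem 2

By (A2) and minimality, $\int\sup_{w\in\operatorname{Log}_\mu y}\langle v,w\rangle\,Q(dy)\le0$ for every $v$. Adding the inequalities for $v$ and $-v$ shows that $\operatorname{Log}_\mu y$ is almost surely a singleton, a fact due to Le and Barden [LB]. So $x\mapsto\ell_x(y)$ is almost surely differentiable at $\mu$, with gradient $-\log_\mu y$.

Suppose (3) holds with $H$ positive definite. Almost sure differentiability, the Lipschitz bound (5), consistency and (3) are the hypotheses of [vdV, Theorem 5.23]. That theorem gives (4).

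Conversely, suppose $U_n=\sqrt n\log_\mu\mu_n\Rightarrow N(a,\Lambda)$. Put
$$f_n(v)=n\big(F_Q(\exp_\mu(v/\sqrt n))-F_Q(\mu)\big).$$
On each bounded set and for large $n$, (9) gives $0\le f_n(v)\le C|v|^2$, and (A3) shows that the $f_n$ are uniformly semiconcave. Hence they are locally equi-Lipschitz. Let $f$ be any locally uniform subsequential limit.

Put $Z_n=\sqrt n\,P_n\log_\mu$, so that $Z_n\Rightarrow N(0,\Sigma)$. By dominated convergence, $x\mapsto\ell_x$ is differentiable at $\mu$ in $L^2(Q)$. With (1) and Lemma 2, this gives, locally uniformly in $v$,
$$n\big(F_{P_n}(\exp_\mu(v/\sqrt n))-F_{P_n}(\mu)\big)=f_n(v)-\langle Z_n,v\rangle+o_P(1).$$
Pass to a further subsequence along which $(U_n,Z_n)\Rightarrow(U,Z)$. Comparison with each point of a countable dense set shows that $U$ almost surely minimizes $f-\langle Z,\cdot\rangle$. In terms of the convex conjugate $f^*$,
$$f^*(Z)=\langle Z,U\rangle-f(U),\qquad U\in\partial f^*(Z).\tag{17}$$
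Since $Z$ has a positive density, $f^*$ is finite everywhere and $U=\nabla f^*(Z)$ almost surely.

McCann's theorem [M] says that, up to null sets, only one gradient of a convex function pushes a given absolutely continuous law to a given target. Put
$$K=\Sigma^{-1/2}(\Sigma^{1/2}\Lambda\Sigma^{1/2})^{1/2}\Sigma^{-1/2}.$$
The map $\zeta\mapsto a+K\zeta$ is such a gradient, and it pushes $N(0,\Sigma)$ to $N(a,\Lambda)$. Since $f^*(0)=0$, we conclude that
$$f^*(\zeta)=\langle a,\zeta\rangle+\tfrac12\langle K\zeta,\zeta\rangle.$$

The bound $f\le C|\cdot|^2$ implies $f^*\ge|\cdot|^2/(4C)$. So $a=0$ and $K$ is positive definite. Now (17) gives $f(K\zeta)=\frac12\langle K\zeta,\zeta\rangle$ for almost every $\zeta$. By continuity, $f(v)=\frac12\langle K^{-1}v,v\rangle$ for all $v$.

This limit does not depend on the subsequence. Hence $f_n\to f$ locally uniformly, which is (3) with $H=K^{-1}$. ∎

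## 7. Proof of Theorem 3

Put $c(x,y)=\frac12d^2(x,y)$ and $m=\dim S$. The function $c$ is the squared distance to the diagonal of $S\times S$, so it is semiconcave in charts. In particular, its second distributional derivatives are Radon measures.

By a partition of unity, it suffices to study
$$F^\varphi(x)=\int c(x,y)\varphi(y)\,dy,\qquad x\in U,\quad\varphi\in C_c(W),$$
where $U,W$ are coordinate balls with closures inside larger charts. Let $\mathcal L$ be Lebesgue measure on $U\times W$.

**Step 1: trading $x$-derivatives for $y$-derivatives.** Put $\xi=\partial_xc$ and $\eta=\partial_yc$. Off the cut locus, hence almost everywhere, $(x,\xi)$ is the image of $(y,-\eta)$ under the time-one cogeodesic flow. The flow is smooth and the relevant covectors lie in a compact set. Therefore $\xi=\Psi(y,\eta)$ with $\Psi$ Lipschitz.

Taking difference quotients in $x$ and in $y$ gives two inequalities between measures:
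$$|D_x\xi|\le C|D_x\eta|,\qquad|D_y\xi|\le C(\mathcal L+|D_y\eta|).$$
Distributional derivatives commute, so $D_x\eta$ is the transpose of $D_y\xi$. Hence $|D^2_{xx}c|\le C(\mathcal L+|D^2_{yy}c|)$.

By semiconcavity, $C\,\mathrm{Id}\,\mathcal L-D^2_{yy}c$ is a positive semidefinite matrix of measures, so it is dominated by its trace. For a constant $C_1$ we obtain
$$|D^2_{xx}c|\le C\,(C_1\mathcal L-\Delta_yc).$$

Suppose $|\varphi|\le\chi$ with $\chi\in C_c^\infty(W)$, and let $\zeta\in C_c^\infty(U)$. Integrate by parts once in $y$, using that $\partial_yc$ is bounded:
$$\Big|\int F^\varphi\,\partial_i\partial_j\zeta\,dx\Big|\le C\iint|\zeta(x)|\chi(y)\,d(C_1\mathcal L-\Delta_yc)\le C\|\zeta\|_{L^1}\|\chi\|_{W^{1,1}}.$$
Thus
$$\|D^2F^\varphi\|_{L^\infty(U)}\le C\|\chi\|_{W^{1,1}}.\tag{18}$$
Taking $\chi$ to be $\|\varphi\|_\infty$ times a fixed cutoff gives the operator bound in (a). It remains to prove that the Hessian is continuous.

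**Step 2: the regular part of the cut locus.** Fix $x_0\in U$. Call $y_0$ *good* if it lies outside the cut locus of $x_0$, or if it is joined to $x_0$ by exactly two minimizing geodesics, both nonconjugate. The good points form an open set. Its compact complement $\mathcal K$ has $(m-1)$-dimensional Hausdorff measure zero, by results of Barden and Le; see [HLW, Lemma 1 and the discussion following it].

Suppose $\varphi$ is supported in a sufficiently small neighbourhood of a good point $y_0$. We claim that $F^\varphi$ is $C^2$ near $x_0$. This is clear if $y_0$ is not a cut point.

Otherwise, near $(x_0,y_0)$ we have $c=\min(c_1,c_2)$ with $c_1,c_2$ smooth. The two geodesics arrive with different velocities, so $u=c_1-c_2$ satisfies $\partial_yu\ne0$. After a rotation of the $y$-coordinates, $\{u>0\}$ is locally $\{y_m>\sigma(x,y_1,\dots,y_{m-1})\}$ with $\sigma$ smooth. Then
$$\partial_iF^\varphi(x)=\int\partial_{x_i}c_1\,\varphi\,dy-\int_{\{y_m>\sigma\}}\partial_{x_i}u\,\varphi\,dy.$$
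Since $\varphi$ is continuous, Leibniz's rule shows that the right side is $C^1$. By a partition of unity, the claim holds whenever the support of $\varphi$ avoids $\mathcal K$.

**Step 3: the singular part.** Given $\varepsilon\in(0,1)$, cover $\mathcal K\cap\operatorname{supp}\varphi$ by finitely many balls whose radii satisfy $\sum\rho_j^{m-1}<\varepsilon$. (If $m=1$, then $\mathcal K$ is empty.) Cutoffs on the doubled balls give a smooth $\theta$ with $0\le\theta\le1$, equal to one near this set, and with $\|\theta\|_{W^{1,1}}\le C\varepsilon$.

By Step 2, $F^{(1-\theta)\varphi}$ is $C^2$ near $x_0$. By (18), $\|D^2F^{\theta\varphi}\|_\infty\le C\varepsilon$. So the essential oscillation of $D^2F^\varphi$ at $x_0$ is at most $C\varepsilon$, and hence zero. Since $x_0$ was arbitrary, the distributional Hessian has a continuous representative. This proves (a).

**Part (b).** Split $Q$ into a part with a continuous density and a part supported away from the cut locus of $\mu$. The first has a $C^2$ Fréchet function by (a). The second has a Fréchet function that is smooth near $\mu$, by compactness and because the set of cut pairs is closed in $S\times S$. Now apply the sufficiency part of Theorem 2.

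**Part (c).** For a density, $\Sigma$ is nonsingular, because the exponential image of a hyperplane has volume zero. By Theorem 2 and (a), the set in question consists exactly of the densities whose Fréchet function has a unique, nondegenerate minimum. This condition is open in $C^2(S)$, so the set is open by (a).

For density, apply Theorem 1(b) with $Q_0$ the given distribution and a probe of smooth bumps whose uniform norms have arbitrarily small sum. ∎

## References

[A] E. Asplund, Differentiability of the metric projection in finite-dimensional Euclidean space, *Proc. AMS* 38 (1973).

[Am] L. Ambrosio, Metric space valued functions of bounded variation, *Ann. Scuola Norm. Sup. Pisa* 17 (1990).

[AM] M. Arnaudon, L. Miclo, Means in complete manifolds: uniqueness and approximation, *ESAIM Probab. Stat.* 18 (2014).

[BBD] B. Banerjee, I. Banerjee, S. Das, A central limit theorem for intrinsic Fréchet means on real Grassmannians, arXiv:2610.24159.

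[BBI] D. Burago, Yu. Burago, S. Ivanov, *A Course in Metric Geometry*, AMS, 2001.

[BGP] Yu. Burago, M. Gromov, G. Perelman, A. D. Alexandrov spaces with curvature bounded below, *Russian Math. Surveys* 47 (1992).

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BL] R. Bhattacharya, L. Lin, Omnibus CLTs for Fréchet means and nonparametric inference on non-Euclidean spaces, *Proc. AMS* 145 (2017).

[BP] R. Bhattacharya, V. Patrangenaru, Large sample theory of intrinsic and extrinsic sample means on manifolds II, *Ann. Statist.* 33 (2005).

[E] P. Escande, On the concentration of the minimizers of empirical risks, *J. Mach. Learn. Res.* 25 (2024).

[EH] B. Eltzner, S. Huckemann, A smeary central limit theorem for manifolds with application to high-dimensional spheres, *Ann. Statist.* 47 (2019).

[GZ] E. Giné, J. Zinn, Bootstrapping general empirical measures, *Ann. Probab.* 18 (1990).

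[H+] T. Hotz et al., Sticky central limit theorems on open books, *Ann. Appl. Probab.* 23 (2013).

[HL] S. Huckemann, A. Lytchak, Dense uniqueness and dense nonuniqueness of Fréchet means, arXiv:2610.11946.

[HLW] T. Hotz, H. Le, A. Wood, Central limit theorem for intrinsic Fréchet means in smooth compact Riemannian manifolds, *Probab. Theory Related Fields* (2024); arXiv:2210.17191.

[HSY] B. Hunt, T. Sauer, J. Yorke, Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces, *Bull. AMS* 27 (1992).

[K] B. Kirchheim, Rectifiable metric spaces: local structure and regularity of the Hausdorff measure, *Proc. AMS* 121 (1994).

[LB] H. Le, D. Barden, On the measure of the cut locus of a Fréchet mean, *Bull. London Math. Soc.* 46 (2014).

[LN] A. Lytchak, K. Nagano, Geodesically complete spaces with an upper curvature bound, *Geom. Funct. Anal.* 29 (2019).

[LPRS] T. Le Gouic, Q. Paris, P. Rigollet, A. Stromme, Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space, *J. Eur. Math. Soc.* 25 (2023).

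[M] R. McCann, Existence and uniqueness of monotone measure-preserving maps, *Duke Math. J.* 80 (1995).

[MMT] J. Mattingly, E. Miller, D. Tran, Central limit theorems for Fréchet means on stratified spaces, arXiv:2311.09455.

[N] Y. Nakabayashi, Gaussian fluctuations of the gradient of the Fréchet function and nonstandard asymptotics of sample Fréchet means, arXiv:2610.28301.

[P] S. Pal, A note on the cut-locus-corrected Fréchet mean central limit theorem, arXiv:2611.07956.

[Pe] A. Petrunin, Semiconcave functions in Alexandrov's geometry, *Surveys in Differential Geometry* XI (2007).

[St] K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature, *Contemp. Math.* 338 (2003).

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[vdV] A. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.

[VW] A. van der Vaart, J. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
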